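\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\uG}{\underline{\Gamma}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{set}[subsection]{Setting}
\newtheorem{nota}[subsection]{Notation}

\begin{document}

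\title{A Short Proof of Hiatt's Vanishing Theorem with Applications to Hodge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to X$ be a proper map of complex varieties, $S\subset X$ a closed subset, and $E=f^{-1}(S)$. Hiatt showed that, for $X$ proper, vanishing of $R^if_*\cF$ in high degrees forces vanishing of $Ext^p_E(\cF,\omega_Y^\bullet)$ in low degrees. We prove this for every $X$ by reducing to affine space, where it follows from Grothendieck duality and a regular sequence of polynomials. The same argument gives the local form of the theorem. We then obtain Hiatt's results on the cohomology of a variation of Hodge structure directly, with no appeal to Kodaira--Saito vanishing or hyperplane sections.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U$ be a smooth irreducible complex variety of dimension $n$ with a projective compactification $X$, and let $n_S$ be the dimension of the boundary $S=X\setminus U$. The Hodge decomposition usually fails on $U$, but it survives in low degrees when the boundary is small. Arapura \cite{arapura} proved that
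\[
H^i(U,\C)\cong\bigoplus_{p+q=i}H^q(U,\Omega^p_U)\quad\text{for } i\le n-n_S-2,
\]
using a vanishing theorem for the local cohomology of logarithmic forms. Hiatt \cite{hiatt} extended the vanishing theorem to coherent complexes, and the decomposition to coefficients in a polarized variation of Hodge structure.

The purpose of this paper is to give short proofs of Hiatt's theorems. We begin with the vanishing theorem (the notation is explained in \ref{nota}).

\begin{thm}[Thm.~\ref{main}]\label{A}
Let $f:Y\to X$ be a proper map of complex varieties, $S\subset X$ a closed subset of dimension $n_S$, and $E=f^{-1}(S)$. Let $\cF\in D^b_{qcoh}(\cO_Y)$ satisfy $R^if_*\cF=0$ for all $i\ge q$, and let $\cV$ be a locally free sheaf on $X$. Then, for $p\le -n_S-q$,
\[
Ext^p_E(\cF\otimes f^*\cV,\omega_Y^\bullet)=0
\qquad\text{and}\qquad
R^pf_*\bR\cH om_E(\cF\otimes f^*\cV,\omega_Y^\bullet)=0.
\]
\end{thm}

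For $X$ proper, $f$ surjective and $\cF$ coherent, the first vanishing is the main theorem \cite[Thm.~0.1]{hiatt}. After applying Grothendieck duality, the proof there passes to the formal completion of $X$ along $S$. It uses the formal duality theorem of Alonso, Jerem\'ias and Lipman, a theorem on the cohomology of inverse limits, and a spectral sequence. The second vanishing is \cite[Thm.~0.5]{hiatt} when $X$ is projective, $f$ is birational, and $\cF$ is represented off $E$ by locally free sheaves in a prescribed range of degrees. It is deduced there from the first by means of Siu's coherence theorem and Serre vanishing. Arapura and Hiatt \cite[Thm.~1.3]{AH} later removed projectivity from the local statement. They combine Siu's theorem with local duality, and assume that the terms of the complex are maximal Cohen--Macaulay off $S$.

Our proof keeps Grothendieck duality and needs none of these other tools. Once $X$ is not required to be proper, the theorem can be checked on affine open subsets. Once $f$ is not required to be surjective, an affine $X$ can be replaced by $\A^N$. There the $Ext$ group consists of the morphisms from a complex in degrees $<q$ to a complex in degrees $\ge q$, so it is zero.

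Taking $f$ to be the identity, we then obtain \cite[Thms.~0.2 and 0.3]{hiatt}.

\begin{thm}[Thm.~\ref{hodge}]\label{B}
Let $X$ be a proper irreducible variety of dimension $n$, and $U=X\setminus S$ a smooth dense open subset. Let $\cM\in HM_U(U,w)$ be given by a polarized variation of Hodge structure with local system $L$. For $i\le n-n_S-1$, restriction $H^{i-n}(X,IC_X(L))\to H^i(U,L)$ is an isomorphism of pure Hodge structures of weight $w+i-n$. For $i\le n-n_S-2$, the graded pieces of the Hodge filtration on this space are
\[
H^{i-n}(X,Gr^F_pDR(IC^H_X(L)))\cong H^{i-n}(U,Gr^F_pDR(\cM)).
\]
In particular, the groups on the right satisfy Hodge decomposition and Hodge symmetry.
\end{thm}

In \cite[\S\S3--4]{hiatt} this is reached through a log resolution, Kodaira--Saito vanishing, a generalization of Steenbrink's vanishing theorem, a Lefschetz theorem on $U$, and induction on $n$. Here those steps are replaced by one application of Theorem~\ref{A}. The last section derives the remaining statements in the introduction of \cite{hiatt} in the same way.

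Several ideas below come from earlier work. The degree count that ends the proof of Theorem~\ref{A} is the one Kashiwara uses to describe the dual of the standard $t$-structure on a regular scheme \cite[\S4]{kashiwara}. His result contains the case of a coherent complex with $X$ smooth and $f$ the identity; on singular schemes such estimates belong to the theory of perverse coherent sheaves \cite{AB}. Kebekus and Schnell \cite{ks} use a local embedding and duality for graded de Rham complexes to prove extension theorems, and the resulting depth bound for the intersection complex is known (see, for example, \cite[\S2]{burke}). The topological comparison in Theorem~\ref{B} is standard and is also used in \cite{hiatt}. Our contribution is the observation that Hiatt's theorems reduce in full to Kashiwara's degree count, which we prove here for affine space.

\section{Local Cohomology}

\begin{set}\label{set}
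Varieties are reduced, separated and of finite type over $\C$. Throughout, $S$ is a closed subset of dimension $n_S$ in a variety $X$, with inclusions $i_S:S\hookrightarrow X$ and $j:U=X\setminus S\hookrightarrow X$. We assume $S\neq\emptyset$, since otherwise all local cohomology is zero. The map $f:Y\to X$ is proper but need not be surjective, and $E=f^{-1}(S)$. Dualizing complexes have the usual normalization, so that $\omega_Y^\bullet=f^!\omega_X^\bullet$ and $\omega^\bullet_{\A^N}\simeq\cO_{\A^N}[N]$. We use the Zariski topology for $\cO$-modules and the classical topology for constructible sheaves.
\end{set}

\begin{nota}\label{nota}
We write $\uG_S$ for the subsheaf of sections supported in $S$. The local cohomology sheaves and groups are $\cH^p_S$ and $H^p_S$. We put
\[
\bR\cH om_E=\bR\uG_E\circ\bR\cH om,\qquad Ext^p_E(\cF,\cG)=H^p_E(Y,\bR\cH om(\cF,\cG)).
\]
\end{nota}

We will use Grothendieck duality \cite[Thm.~VII.3.3]{RD}, which states that
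\begin{equation}\label{GD}
\bR f_*\bR\cH om(\cF,\omega_Y^\bullet)\simeq\bR\cH om(\bR f_*\cF,\omega_X^\bullet)
\quad\text{for }\cF\in D^b_{qcoh}(\cO_Y).
\end{equation}
We also use the following formal identity for bounded complexes $\cK,\cG$ of $\cO_X$-modules:
\begin{equation}\label{supp}
H^p_S(X,\bR\cH om(\cK,\cG))\cong Hom_{D(\cO_X)}(\cK,\bR\uG_S\cG[p]).
\end{equation}
To see it, take an injective resolution $\cI$ of $\cG$. A homomorphism of sheaves is supported in $S$ exactly when its image is, so $\Gamma_S(X,\cH om^\bullet(\cK,\cI))=Hom^\bullet(\cK,\uG_S\cI)$. These complexes compute the two sides of \eqref{supp}. Indeed, the terms of $\cH om^\bullet(\cK,\cI)$ are flasque, and $\uG_S$ preserves injectives because it has the exact left adjoint $i_{S*}i_S^{-1}$.

The only other ingredient is a classical fact about polynomial rings. We include its proof.

\begin{lemma}\label{depth}
If $S\subset\A^N$ is closed of dimension $d$, then $\cH^b_S(\cO_{\A^N})=0$ for $b<N-d$.
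\end{lemma}

\begin{proof}
Let $I\subset A=\C[x_1,\dots,x_N]$ be the ideal of $S$. The sheaf in question is associated to the module $H^b_I(A)$. By Noether normalization, we may choose the coordinates so that $A/I$ is finite over $\C[x_1,\dots,x_d]$. For $d<k\le N$, the ideal $I$ then contains some $h_k\in\C[x_1,\dots,x_d][x_k]$ that is monic in $x_k$. Put $A_d=A$ and $A_k=A_{k-1}/(h_k)$. Since $A_{k-1}$ is a polynomial ring in $x_k$ over a subring, the sequence
\[
0\longrightarrow A_{k-1}\xrightarrow{\ h_k\ }A_{k-1}\longrightarrow A_k\longrightarrow0
\]
is exact. Suppose $H^b_I(A_k)=0$ for $b<N-k$, as is trivially the case for $k=N$. Then $h_k$ acts injectively on $H^b_I(A_{k-1})$ for $b<N-k+1$. Every element of this module is killed by a power of $h_k\in I$, so the module is zero. Descending to $A_d=A$ proves the lemma.
\end{proof}

\begin{thm}\label{main}
Let $\cF\in D^b_{qcoh}(\cO_Y)$ satisfy $R^if_*\cF=0$ for all $i\ge q$, and let $\cV$ be locally free on $X$. Then, for $p\le-n_S-q$,
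\[
Ext^p_E(\cF\otimes f^*\cV,\omega_Y^\bullet)=0
\qquad\text{and}\qquad
R^pf_*\bR\cH om_E(\cF\otimes f^*\cV,\omega_Y^\bullet)=0.
\]
\end{thm}

\begin{proof}
By the projection formula, $\cF\otimes f^*\cV$ satisfies the same hypothesis as $\cF$. So we may take $\cV=\cO_X$.

\smallskip
\underline{Step 1}: We reduce to the first vanishing with $X=\A^N$. The sheaf $R^pf_*\bR\cH om_E(\cF,\omega_Y^\bullet)$ is associated to the presheaf
\[
W\longmapsto Ext^p_{E\cap f^{-1}(W)}\big(\cF|_{f^{-1}(W)},\,\omega^\bullet_{f^{-1}(W)}\big).
\]
As $\dim(S\cap W)\le n_S$, the first vanishing over all affine open sets $W$ gives the second vanishing over $X$. Applying $\bR\Gamma(X,\bullet)$, which preserves lower bounds on cohomological degree, then gives the first vanishing over $X$. Thus we may assume $X$ is closed in $\A^N$. Composing $f$ with this embedding preserves properness and the hypothesis on $R^if_*\cF$, and does not change $E$ or $Ext^p_E(\cF,\omega_Y^\bullet)$. So we may assume $X=\A^N$.

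\smallskip
\underline{Step 2}: Using $\Gamma_E(Y,\bullet)=\Gamma_S(X,f_*\bullet)$, then \eqref{GD}, then \eqref{supp}, we obtain
\begin{align*}
Ext^p_E(\cF,\omega_Y^\bullet)
&\cong H^p_S\big(X,\bR f_*\bR\cH om(\cF,\omega_Y^\bullet)\big)\\
&\cong H^p_S\big(X,\bR\cH om(\bR f_*\cF,\cO_X[N])\big)\\
&\cong Hom_{D(\cO_X)}\big(\bR f_*\cF,\ \bR\uG_S\cO_X[N+p]\big).
\end{align*}
By hypothesis, $\bR f_*\cF$ has cohomology only in degrees $<q$. By Lemma~\ref{depth}, $\bR\uG_S\cO_X[N+p]$ has cohomology only in degrees $\ge -n_S-p$, and $-n_S-p\ge q$. Every morphism from the first complex to the second is therefore zero.
\end{proof}

In the applications, vanishing is converted into a comparison between $X$ and $U$ as follows. The statement holds in either topology.

\begin{lemma}\label{restrict}
Let $\cG$ be a bounded complex of sheaves on $X$ with $\cH^k_S(\cG)=0$ for $k\le m$. Then the maps
\[
\cH^k(\cG)\to R^kj_*(\cG|_U)\qquad\text{and}\qquad H^k(X,\cG)\to H^k(U,\cG|_U)
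\]
are bijective for $k<m$ and injective for $k=m$.
\end{lemma}

\begin{proof}
The hypothesis also gives $H^k_S(X,\cG)=0$ for $k\le m$. Now use the long exact sequences of the triangle $\bR\uG_S\cG\to\cG\to\bR j_*(\cG|_U)\xrightarrow{+1}$.
\end{proof}

\section{Hodge Modules}

We write $MHM(X)$ for Saito's category of algebraic mixed Hodge modules, and $HM_X(X,w)$ for the polarizable Hodge modules of weight $w$ with strict support $X$. Direct images are denoted by $f_+$. We need the following foundational results of \cite{saito,saito2}.

\begin{enumerate}
\item[(H1)] For each $p\in\Z$ there is a triangulated functor $Gr^F_pDR:D^bMHM(X)\to D^b_{coh}(\cO_X)$ that commutes with restriction to open subsets and with proper direct images (\cite[\S2.3]{saito}; see \cite[\S5]{schurmann} for arbitrary varieties). If $X$ is smooth of dimension $m$ and $\cN\in MHM(X)$ has underlying filtered right $\mathcal D$-module $(N,F)$, then
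\[
Gr^F_pDR(\cN)=\big[Gr^F_{p-m}N\otimes\wedge^m\Theta_X\to\cdots\to Gr^F_{p-1}N\otimes\Theta_X\to Gr^F_pN\big],
\]
placed in degrees $-m,\dots,0$, where $\Theta_X$ is the tangent sheaf. On a point, this is the graded piece $Gr^F_p=Gr_F^{-p}$ of a mixed Hodge structure.

\item[(H2)] If $X$ is smooth and $\cN\in MHM(X)$, then the dual $\D(\cN)$ lies in $MHM(X)$, and \cite[\S2.4]{saito}
\[
Gr^F_pDR(\cN)\simeq\bR\cH om\big(Gr^F_{-p}DR(\D(\cN)),\omega_X^\bullet\big).
\]

\item[(H3)] Let $X$ be irreducible and $U$ nonempty. Each $\cM\in HM_U(U,w)$ has a unique extension $\cN\in HM_X(X,w)$, whose perverse sheaf $K$ is the intermediate extension of that of $\cM$. Restriction $H^k(X,K)\to H^k(U,K|_U)$ is a morphism of mixed Hodge structures. If $X$ is proper, then $H^k(X,K)$ is pure of weight $w+k$ (\cite[Thm.~5.3.1]{saito}, \cite[Thm.~3.21 and \S4]{saito2}).
\end{enumerate}

\begin{prop}\label{mhm}
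Let $X$ be any variety, and let $\cN\in D^bMHM(X)$ satisfy $\cH^a(\cN)=0$ for $a<0$. Then
\[
\cH^k_S(Gr^F_pDR(\cN))=0\quad\text{for } k\le-n_S-1\text{ and all }p\in\Z.
\]
\end{prop}

\begin{proof}
The complex $\cN$ is a finite iterated extension of the objects $\cH^a(\cN)[-a]$ with $a\ge0$, so we may assume $\cN\in MHM(X)$. The statement is local, and by (H1) it is unchanged by pushing forward along a closed embedding. So we may also assume $X$ is smooth. The complex $\cF=Gr^F_{-p}DR(\D(\cN))$ then lies in degrees $\le0$. By (H2), the proposition is Theorem~\ref{main} for this $\cF$, with $f$ the identity and $q=1$.
\end{proof}

\section{Pure Hodge Structures in Low Degrees}

In this section, $X$ is proper and irreducible of dimension $n$, and $U$ is smooth and nonempty. Let $\cM\in HM_U(U,w)$ be given by a polarized variation of Hodge structure of weight $w-n$ with local system $L$, so that $H^{i-n}(U,DR(\cM))=H^i(U,L)\otimes\C$. We denote the extension in (H3) by $IC^H_X(L)$, and its perverse sheaf by $IC_X(L)$.

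\begin{thm}\label{hodge}
\leavevmode
\begin{enumerate}
\item For $i\le n-n_S-1$, restriction $H^{i-n}(X,IC_X(L))\to H^i(U,L)$ is an isomorphism of pure $\Q$-Hodge structures of weight $w+i-n$.
\item For $i\le n-n_S-2$ and all $p$, restriction gives an isomorphism
\[
H^{i-n}(X,Gr^F_pDR(IC^H_X(L)))\cong H^{i-n}(U,Gr^F_pDR(\cM)).
\]
\item For $i\le n-n_S-2$, we have
\[
H^{i-n}(U,DR(\cM))\cong\bigoplus_{p\in\Z}H^{i-n}(U,Gr^F_pDR(\cM))
\]
and
\[
\dim H^{i-n}(U,Gr^F_{-p}DR(\cM))=\dim H^{i-n}(U,Gr^F_{p+n-w-i}DR(\cM)).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $k=i-n$.

(1) By the characterization of the intermediate extension, $i_S^!IC_X(L)$ lies in perverse degrees $\ge1$ \cite[Cor.~1.4.24]{bbd}. On a variety of dimension $n_S$, such a complex has ordinary cohomology sheaves only in degrees $\ge1-n_S$ \cite[\S2.1]{bbd}. Lemma~\ref{restrict} with $m=-n_S$ shows that restriction is bijective for $k\le-n_S-1$. A bijective morphism of mixed Hodge structures is an isomorphism, so (H3) gives the claim.

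(2) Apply Proposition~\ref{mhm} to $IC^H_X(L)$, and then Lemma~\ref{restrict} with $m=-n_S-1$.

(3) By (1), by (H1) for the map from $X$ to a point, and by (2),
\begin{align*}
Gr^F_pH^k(U,DR(\cM))&\cong Gr^F_pH^k(X,IC_X(L)\otimes\C)\\
&\cong H^k(X,Gr^F_pDR(IC^H_X(L)))\cong H^k(U,Gr^F_pDR(\cM)).
\end{align*}
A pure Hodge structure of weight $w+k$ is the direct sum of its components $H^{p,w+k-p}\cong Gr^F_{-p}$. Complex conjugation exchanges this component with $H^{w+k-p,p}\cong Gr^F_{p-w-k}$. Since $p-w-k=p+n-w-i$, both assertions follow.
\end{proof}

\section{Higher Direct Images of Differential Forms}

We finish with \cite[Prop.~0.6, Cors.~0.7 and 0.8]{hiatt}. In this section $X$ need not be proper; for logarithmic forms, compare \cite[\S1]{AH}. Assume that $f:Y\to X$ is an isomorphism over $U$. We identify $f^{-1}(U)$ with $U$, and write $\rho:U\hookrightarrow Y$ for the inclusion.

\begin{prop}\label{local}
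For every $\cM\in MHM(U)$ and $p\in\Z$, the restriction map
\[
R^kf_*Gr^F_pDR(\rho_+\cM)\to R^kj_*Gr^F_pDR(\cM)
\]
is bijective for $k\le-n_S-2$ and injective for $k=-n_S-1$.
\end{prop}

\begin{proof}
By (H1), $\bR f_*Gr^F_pDR(\rho_+\cM)\simeq Gr^F_pDR(j_+\cM)$. The functor $\bR j_*$ is left exact for the perverse $t$-structure \cite[Prop.~1.4.16]{bbd}, so $\cH^a(j_+\cM)=0$ for $a<0$. Now apply Proposition~\ref{mhm} and Lemma~\ref{restrict}.
\end{proof}

\begin{cor}
Assume $X$ has pure dimension $n$, and $U$ is smooth and dense. The following maps are bijective for $p+i\le n-n_S-2$ and injective for $p+i=n-n_S-1$:
\begin{enumerate}
\item $R^if_*\Omega^p_Y(\log E)\to R^ij_*\Omega^p_U$, if $Y$ is smooth and $E$ is a simple normal crossing divisor;
\item $\cH^{i+p-n}(Gr^F_{-p}DR(IC^H_X))\to R^ij_*\Omega^p_U$, if $X$ is irreducible and $IC^H_X$ is the extension of $\Q^H_U[n]$ in \textup{(H3)}.
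\end{enumerate}
In the second case, any resolution $g:Y'\to X$ induces a surjection $R^ig_*\Omega^p_{Y'}\to R^ij_*\Omega^p_U$ for $p+i\le n-n_S-2$.
\end{cor}

\begin{proof}
We have $Gr^F_{-p}DR(\Q^H_U[n])\simeq\Omega^p_U[n-p]$. In the first case we also have $Gr^F_{-p}DR(\rho_+\Q^H_U[n])\simeq\Omega^p_Y(\log E)[n-p]$ \cite[Prop.~3.11]{saito2}, so (1) is Proposition~\ref{local} with $k=i+p-n$. For (2), apply Proposition~\ref{mhm} and Lemma~\ref{restrict} to $IC^H_X$.

The last map is obtained as in \cite{hiatt}. By Saito's decomposition theorem \cite[\S4.5]{saito2}, $IC^H_X$ is a direct summand of $g_+\Q^H_{Y'}[n]$. By (H1), the sheaf $R^ig_*\Omega^p_{Y'}$ therefore projects onto the source of the map in (2), and we compose the two maps.
\end{proof}

\end{document}
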